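\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newcounter{claim}
\newenvironment{claim}{\refstepcounter{claim}\par\medskip\noindent
{\it Claim~\theclaim.}\ }{\par\medskip}
\newenvironment{subproof}{\par\noindent{\it Proof of Claim.}\ }
{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\tU}{\widetilde U}
\newcommand{\Oi}{O(\Lambda^{-\infty})}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\meas}{\operatorname{meas}}
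\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Floquet Bases and Energy Growth for Waves in a Cylindrical Cavity
with an Oscillating Wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the wave and Klein--Gordon equations in a cylindrical cavity of any
dimension, one end of which moves periodically with arbitrary subluminal speed.
Suppose that the circle map generated by the axial rays has a Diophantine rotation
number. We prove that, for every mass and almost every width of the cavity,
parametric instability is confined to a finite-dimensional subspace. A complementary
subspace has a Riesz basis of bounded Floquet solutions in the wave action norm, and
its transversally smooth elements have bounded energy. For most narrow cavities there
is no instability at all. If instead the circle map is mode-locked with hyperbolic
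periodic orbits, the energy grows exponentially outside a subspace of infinite
codimension. In one space dimension this extends a small-mass theorem of Dittrich and
Duclos to all masses. One of the two cases occurs for almost every length of the
cavity. The main step is an analysis of the one-dimensional problem which is uniform
as the mass tends to infinity.
\end{abstract}

{\bf Key words:} wave equation, periodically moving boundary, Floquet solutions,
parametric resonance, small divisors, circle maps, almost periodic solutions

\section{Introduction}

\subsection{Problem setting}

Let $\mathcal D\subset\R^\nu$, $\nu\ge1$, be a bounded domain, and let $R>0$ and
$m\ge0$. At time $t$ the cavity occupies the set
$\mathcal O_t=(0,a(t))\times R\mathcal D$. We consider complex-valued solutions of
\begin{equation}\label{main}
\p_t^2u-\p_x^2u-\Delta_\perp u+m^2u=0\ \text{ in }\mathcal O_t,\qquad
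u=0\ \text{ on }\p\mathcal O_t,\qquad t\in\R,
\end{equation}
where $\Delta_\perp$ is the Dirichlet Laplacian of $R\mathcal D$. The wave equation
in three space dimensions is the case $\nu=2$, $m=0$. The following is assumed
throughout.
\begin{itemize}
\item[\bf(A)] The function $a\in C^\infty(\R)$ is $1$-periodic, $a>0$, and $|a'|<1$.
\end{itemize}
An axial ray that leaves the wall $x=0$ at time $\xi$ returns there at time $F(\xi)$,
where
$$F=(\mathrm{Id}+a)\circ(\mathrm{Id}-a)^{-1}.$$
This is a lift of a circle diffeomorphism. Let
$\rho=\lim_{n\to\infty}F^n(0)/n>0$ be its rotation number. We distinguish two cases.
\begin{itemize}
\item[\bf(B1)] The number $\rho$ is Diophantine: there are $c,C>0$ such that
$|q\rho-p|\ge cq^{-C}$ for all integers $p$ and $q\ge1$.
\item[\bf(B2)] The number $\rho=p/q$ is rational, and $G=F^q-p$ satisfies $G'\ne1$ at
each of its fixed points.
\end{itemize}
In the second case we set
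$$\kappa=\min\{G'(\xi):G(\xi)=\xi\}<1,\qquad \gamma=-p^{-1}\log\kappa>0.$$

\paragraph{Notation}
Let $\mathsf A_t$ be the Dirichlet realization of $-\p_x^2-\Delta_\perp+m^2$ in
$L^2(\mathcal O_t)$. The \emph{energy} and the \emph{wave action} of $u$ are
\begin{equation}\label{EI}
E(u,t)=\|\mathsf A_t^{1/2}u(t)\|^2+\|\p_tu(t)\|^2,\qquad
\cI(u,t)=\|\mathsf A_t^{1/4}u(t)\|^2+\|\mathsf A_t^{-1/4}\p_tu(t)\|^2.
\end{equation}
We write $\cX$ for the space of finite energy solutions with the norm $E(u,0)^{1/2}$,
and $\cY$ for its completion in the norm $\cI(u,0)^{1/2}$. A subspace is
\emph{invariant} if the shift $t\mapsto t+1$ maps it onto itself. A \emph{Floquet
solution} with \emph{multiplier} $z$ is a nonzero $u\in\cX$ with $u(t+1)=zu(t)$. A
complete system $(u_j)$ in a Hilbert space is a \emph{Riesz basis with constant $C$} if
$C^{-1}\sum|c_j|^2\le\|\sum c_ju_j\|^2\le C\sum|c_j|^2$ for all coefficients $c_j$.
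By $\meas$ we denote Lebesgue outer measure.

\subsection{Main result}

\begin{thm}\label{T1}
Assume {\bf(B1)}, and fix $\mathcal D$ and $m\ge0$. For almost every $R>0$ there is a
decomposition $\cY=\cY^f\oplus\cY^b$ into closed invariant subspaces, with
$\dim\cY^f<\infty$, such that the following holds.

{\bf1.} The space $\cY^b$ has a Riesz basis of Floquet solutions with multipliers on
the unit circle. In particular,
$C^{-1}\cI(u,0)\le\cI(u,t)\le C\cI(u,0)$ for all $u\in\cY^b$ and $t\in\R$.

{\bf2.} There is an integer $k$, depending only on $a$ and $\nu$, such that every
$u\in\cY^b$ with $(1-\Delta_\perp)^ku\in\cX$ satisfies
$$\sup_{t\in\R}E(u,t)\le C\,E\bigl((1-\Delta_\perp)^ku,0\bigr).$$
Written in the variable $x/a(t)$, the Cauchy data of such a solution are Bohr almost
periodic in $t$ with values in $H^1_0\times L^2$.

{\bf3.} The set of $R\in(0,\delta)$ for which one cannot take $\cY^f=\{0\}$ has measure
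$O(\delta^K)$ as $\delta\to0$, for every $K$.
\end{thm}

\begin{thm}\label{T2}
{\bf1.} Assume {\bf(B2)}. For all $\mathcal D$, $R$, and $m$ there is a closed subspace
$\cX_0\subset\cX$ of infinite codimension such that every $u\in\cX\setminus\cX_0$
satisfies $E(u,t)\ge c(u)e^{\gamma t}$ for $t\ge0$, with $c(u)>0$.

{\bf2.} Let $a_0$ be smooth and $1$-periodic, with $|a_0'|<1$. For almost every
$L>-\min a_0$, the wall $a=L+a_0$ satisfies {\bf(B1)} or {\bf(B2)}.
\end{thm}

Thus, for any profile of the motion and almost every length and width, the axial rays
alone decide whether the instability is finite-dimensional or infinite-dimensional.

Section~\ref{S2} states the underlying one-dimensional results. Section~\ref{S3}
discusses earlier work and the scope of the theorems, and shows by an example that
$\cY^f$ cannot be omitted. The one-dimensional results are proved in
Section~\ref{S4}, and Theorems~\ref{T1} and~\ref{T2} in Section~\ref{S5}.

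\section{Relevant one-dimensional problems}\label{S2}

\paragraph{Setting}
Let $0<\sigma_1\le\sigma_2\le\dots$ be the Dirichlet eigenvalues of $\mathcal D$.
Expansion in the eigenfunctions of $\Delta_\perp$ turns \eqref{main} into the problems
\begin{equation}\label{oneD}
\p_t^2u-\p_x^2u+\mu u=0,\quad 0<x<a(t),\qquad u(t,0)=u(t,a(t))=0,
\end{equation}
with $\mu=\mu_j=m^2+\sigma_jR^{-2}$. For \eqref{oneD} we define $E$ and $\cI$ by
\eqref{EI} with $\mathsf A_t=-\p_x^2+\mu$, and we denote the solution spaces by
$\cX_\mu$ and $\cY_\mu$. Then $\cX$ and $\cY$ are the orthogonal sums of the spaces
$\cX_{\mu_j}$ and $\cY_{\mu_j}$.

\paragraph{The nonresonant case}
Since $\mu_j\to\infty$, information about each fixed $\mu$ is not sufficient for
\eqref{main}. The essential statement is Part~2 below.

\begin{thm}\label{T3}
Assume {\bf(B1)}.

{\bf1.} For almost every $\mu\ge0$ there is a decomposition
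$\cY_\mu=\cY_\mu^f\oplus\cY_\mu^b$ into closed invariant subspaces, with
$\dim\cY^f_\mu<\infty$. The space $\cY_\mu^b$ has a Riesz basis of Floquet solutions
with multipliers on the unit circle. For $u\in\cY_\mu^b\cap\cX_\mu$ the expansion in
this basis converges in $\cX_\mu$, and $\sup_tE(u,t)\le C_\mu E(u,0)$.

{\bf2.} For every $K\ge1$ there are a constant $C$ and a set $\cE_K\subset[0,\infty)$
with
\begin{equation}\label{tail}
\meas\bigl(\cE_K\cap[\La,\infty)\bigr)\le C\La^{-K}\quad\text{for all }\La\ge1,
\end{equation}
such that for $\mu\notin\cE_K$ Part 1 holds with $\cY_\mu^f=\{0\}$, with Riesz constant
$C$, and with $C_\mu\le C(1+\mu)^C$.
\end{thm}

\paragraph{The resonant case}
Here no values of $\mu$ have to be excluded.

\begin{thm}\label{T4}
Assume {\bf(B2)}. For every $\mu\ge0$ there are closed invariant subspaces
$\cX_\mu''\subset\cX_\mu'\subset\cX_\mu$, where $\cX_\mu'$ has finite and $\cX_\mu''$
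has infinite codimension, such that for $t\ge0$
\begin{align*}
E(u,t)&\le Ce^{\gamma t}E(u,0)&&\text{if }u\in\cX_\mu',\\
E(u,t)&\ge c(u)e^{\gamma t}\ \text{ with }c(u)>0&&\text{if }u\in\cX_\mu\setminus\cX_\mu'',\\
E(u,t)&=o(e^{\gamma t})\ \text{ as }t\to\infty&&\text{if }u\in\cX_\mu''.
\end{align*}
\end{thm}

\paragraph{Circle maps and straightening of the wall}
We use two published results on $C^\infty$ circle diffeomorphisms $f$. By the theorem of
Herman and Yoccoz \cite{He,Yo}, if the rotation number of $f$ is Diophantine, then $f$
is $C^\infty$-conjugate to a rotation. By the theorem of Tsujii \cite{Ts}, for almost
every $s$ the rotation number of $f+s$ is either rational or Diophantine.

Under {\bf(B1)} put $\om=\rho$ and $T=2\pi/\om$. The first theorem gives an increasing
$C^\infty$ diffeomorphism $h$ of $\R$ with $h\circ F=h+2\pi$ and $h(\xi+1)=h(\xi)+T$.
Introduce coordinates by $t'\pm x'=h(t\pm x)$ and drop the primes. Then \eqref{oneD}
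becomes
\begin{equation}\label{strip}
\p_t^2u-\p_x^2u+\mu W(t,x)u=0,\quad0<x<\pi,\qquad u(t,0)=u(t,\pi)=0,
\end{equation}
where $W(t,x)=(h^{-1})'(t+x)\,(h^{-1})'(t-x)$ is smooth, positive, and $T$-periodic in
$t$. The time shift by $1$ becomes the time shift by $T$.

\section{Comments on the problem and on earlier work}\label{S3}

\subsection{One space dimension}
For $\mu=0$ the problem \eqref{oneD} is solved explicitly by iterating $F$. Boundedness
and growth of the energy were studied in this way by Cooper \cite{Co}, Cooper and Koch
\cite{CK}, Dittrich, Duclos, and Gonzalez \cite{DDG}, and de la Llave and Petrov
\cite{LP}. Quasiperiodic walls are treated by Yamaguchi \cite{Ya}.

For $\mu>0$ there is no such formula. The closest result known to us is due to Dittrich
and Duclos \cite{DD}. In the resonant case, and for $C^2$ walls, they prove
$E\asymp e^{\gamma t}$ for suitable data when the mass lies below a threshold depending
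on the data. Theorem~\ref{T4} covers all masses. Its proof splits the evolution into a
weighted shift along characteristics and a smoothing part, and uses the fact that the
weight changes by a power of the derivative of the shift when the function space is
changed. This device is used by Kmit, Recke, and Tkachenko \cite{KRT} for nonautonomous
first order systems. For the splitting in the autonomous case see \cite{NRL}.

\subsection{Several space dimensions}
De la Llave and Petrov \cite{LP} set the multidimensional problem aside as much more
complicated. It is, however, the standard model of the dynamical Casimir effect. There
it is studied by averaging in a small amplitude, which typically leaves only a few
coupled resonant modes; see Dodonov \cite{Do} and Crocce, Dalvit, and Mazzitelli
\cite{CDM}. Theorem~\ref{T1} proves finiteness of the instability for infinite time and
arbitrary amplitude. Theorem~\ref{T2} shows that it fails under {\bf(B2)}, although the
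spectrum of the static cavity is not equidistant. We are not aware of an earlier
rigorous stability theorem for \eqref{main} with a nonconstant $a$.

\subsection{Small divisors and reducibility}
Berti, Feola, Procesi, and Terracina \cite{BFPT} prove reducibility of the
Klein--Gordon equation on the circle under small quasiperiodic perturbations of maximal
order. Chatzikaleas and Smulevici \cite{CS} approach this problem through null
coordinates, like those leading to \eqref{strip}. Franzoi and Maspero \cite{FM} allow
large potentials on a fixed interval if the driving is fast. These works admit several
frequencies, but they are one-dimensional and perturbative. We have one frequency and
no small parameter.

Three older ideas enter our proof. Making a periodic perturbation smoothing at high
energies goes back to Howland \cite{Ho}. Excluding resonances by monotonicity in a
parameter is the principle of Wegner's estimate \cite{We}. The role of an indefinite
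conserved form in parametric resonance is that of Krein's theory \cite{YS}.

\subsection{Scope of the results}
The bound on the wave action in Theorem~\ref{T1} has no loss. The bound on the energy
loses finitely many transverse derivatives, and we do not know whether this is
necessary. The product structure of the cavity is used in an essential way. Liouville
rotation numbers and nonhyperbolic periodic rays are not treated. By Theorem~\ref{T2}
they occur only for a null set of lengths.

\subsection{The subspace $\cY^f$ cannot be omitted}
Take $\om=1+\sqrt2$ and define $h$ by $(h^{-1})'(s)=T^{-1}(1+\eps\cos\om s)$, with
$\eps$ small. The curve $t\pm x=h^{-1}(s\pm\pi)$, $s\in\R$, is a wall satisfying
{\bf(A)} and {\bf(B1)}, and
$$T^2W=1+2\eps\cos\om t\cos\om x+O(\eps^2).$$
Let $\mu=T^2(\om^2/4-1)$. The period map of \eqref{strip} is
$U_0+\eps\cK+O(\eps^2)$, where $\cK$ is compact and $U_0$ is unitary for the
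unperturbed energy. The eigenvalues of $U_0$ are
$\exp(\pm iT(n^2-1+\om^2/4)^{1/2})$, $n\ge1$. Since $\om^2$ is irrational, they equal
$-1$ only for $n=1$. The compression $\cK_0$ of $\cK$ to this eigenspace is the first
order term in the period map of a Mathieu equation at its principal resonance. The
coefficient of that equation is proportional to
$$\int_0^\pi\cos\om x\,\sin^2x\,dx=\frac{2\sin\pi\om}{\om(4-\om^2)}\ne0.$$
Hence $\cK_0$ has a real eigenvalue $\zeta_0\ne0$.

Let $\zeta$ run over a small circle around $\zeta_0$. Let $\Pi$ project onto finitely
many eigenvectors of $U_0$, including the two above. As $\eps\to0$, the operator
$\eps(-1+\eps\zeta-U_0-\eps\Pi\cK\Pi)^{-1}$ tends to $(\zeta-\cK_0)^{-1}\oplus0$ on the
range of $\Pi$. On the kernel of $\Pi$ its norm is eventually at most $2/|\Re\zeta|$.
These bounds do not depend on $\Pi$, and $\|\cK-\Pi\cK\Pi\|$ can be made arbitrarily
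small. So for small $\eps\ne0$ the period map has an isolated eigenvalue off the unit
circle. It persists for nearby $\mu$. For $m=0$ it follows that $\cY^f\ne\{0\}$ on an
interval of values of $R$.

\section{The one-dimensional problem}\label{S4}

In Sections~\ref{S41}--\ref{S44} we assume {\bf(B1)} and work with \eqref{strip}. Put
$Q=(0,T)\times(0,\pi)$, and let $\langle\cdot,\cdot\rangle$ be the scalar product of
$L^2(Q)$.

\subsection{Phase spaces and basic estimates}\label{S41}

Let $\Omega=(-\p_x^2+\mu)^{1/2}$, with Dirichlet conditions. For Cauchy data
$y=(u,\dot u)$ and $\alpha\in\{-1,0,1\}$ set
$$\|y\|_{\alpha,\mu}^2=\|\Omega^{(\alpha+1)/2}u\|^2+\|\Omega^{(\alpha-1)/2}\dot u\|^2,
\qquad [y,y']=i\int\bigl(u\,\overline{\dot u'}-\dot u\,\overline{u'}\bigr)\,dx.$$
The norms with indices $\alpha$ and $-\alpha$ are dual with respect to the Hermitian
form $[\cdot,\cdot]$. We abbreviate $\|y\|_\alpha=\|y\|_{\alpha,0}$, call the
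corresponding space $\cH_\alpha$, and use the same symbols for operator norms. The
vectors
$$e_n=(\pi|n|)^{-1/2}(\sin nx,\;in\sin nx),\qquad n\in\Z\setminus\{0\},$$
form an orthogonal basis of each $\cH_\alpha$, with $\|e_n\|_\alpha^2=|n|^\alpha$.
Operators are identified with their matrices in this basis. The form $[\cdot,\cdot]$
has the matrix $J=\diag(\operatorname{sgn}n)$.

Let $U(t,s)$ be the propagator of \eqref{strip}, and $U=U(T,0)$. If $u$ and $u'$ solve
\eqref{strip} with parameters $\mu$ and $\mu'$, then their Cauchy data satisfy
\begin{equation}\label{green}
\frac d{dt}[y(t),y'(t)]=i(\mu-\mu')\int_0^\pi Wu\overline{u'}\,dx.
\end{equation}
In particular, $U^*JU=J$.

\begin{claim}\label{C1}
For $|t-s|\le T$ we have $\|U(t,s)\|_{\alpha,\mu}\le C$, with $C$ independent of
$\mu\ge0$. Moreover, at original times in $[0,1]$ the quantities $E$ and $\cI$ are
equivalent to $\|y(0)\|^2_{1,\mu}$ and $\|y(0)\|^2_{0,\mu}$, uniformly in $\mu$.
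\end{claim}

\begin{subproof}
Multiply \eqref{strip} by $\p_t\bar u$ and integrate between two spacelike curves, each
a time slice in the new or in the original coordinates. There is no flux through the
walls. The flux through each curve is equivalent to
$\int(|\p_tu|^2+|\p_xu|^2+\mu|u|^2)$, and the interior term is bounded by
$C\mu|u|^2$. By Gronwall's inequality, the map between the Cauchy data on the two
curves and its inverse are uniformly bounded for $\alpha=1$. This map preserves
$[\cdot,\cdot]$, which is the flux of a conserved current and has the same expression
in both coordinate systems. Duality gives the case $\alpha=-1$, and interpolation gives
$\alpha=0$.
\end{subproof}

Fix a real function $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,T]$.

\begin{claim}\label{C2}
A finite energy solution $u$ with initial data $y$ satisfies, uniformly in $\mu\ge0$,
$$\|y\|_{-1,\mu}\le C\|u\|_{L^2(Q)},\qquad
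\|y\|_{0,\mu}\le C\|\chi u\|_{H^{1/2}(\R;L^2(0,\pi))}.$$
\end{claim}

\begin{subproof}
Take $\chi_0\in C_c^\infty(0,T)$ with integral $1$, and put
$\mathcal Mf=\int\chi_0U(0,t)(f,\p_tf)\,dt$. Then $\mathcal M(\chi u)=y$. Since the
derivative of $\chi_0U(0,t)(0,f)$ has integral zero,
$$\mathcal Mf=\int U(0,t)(2\chi_0f,\,-\chi_0'f)\,dt
=\int U(0,t)(0,\,2\chi_0\p_tf+\chi_0'f)\,dt.$$
By Claim~\ref{C1}, $\|\mathcal Mf\|_{-1,\mu}\le C\|f\|_{L^2(Q)}$ and
$\|\mathcal Mf\|_{1,\mu}\le C\|f\|_{H^1(\R;L^2)}$. It remains to interpolate.
\end{subproof}

The two main measure estimates will rest on the following counting principle.

\begin{claim}\label{C3}
Let $f_1,\dots,f_k$ be unit vectors in an inner product space, each within distance
$1/2$ of a fixed subspace of dimension $d$. If $|(f_i,f_j)|\le1/(6d)$ for $i\ne j$,
then $k<3d$.
\end{claim}

\begin{subproof}
Otherwise we may take $k=3d$. The Gram matrix has norm at most $3/2$, so
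$\sum_i|(f_i,g)|^2\le3/2$ for every unit vector $g$. Summing over an orthonormal basis
of the subspace gives $\frac34\cdot3d\le\frac32d$, which is false.
\end{subproof}

\subsection{The period map is diagonal up to a smoothing operator}\label{S42}

Let $\La\ge2$ and $\mu\in[0,\La]$. We write $X\lesssim Y$ if $X\le\La^CY$, with $C$
depending only on the wall $a$. By Claim~\ref{C1}, $\|U(t,s)\|_\alpha\lesssim1$ for
$|t-s|\le T$. Let $\overline W>0$ be the mean of $W$ over $Q$.

\begin{claim}\label{C4}
There is a real polynomial $\vartheta(s,\mu)=\frac12\overline W\mu s+O(s^2)$, and there
are vectors $f_n$, $n\ne0$, such that, with
$d_n=\exp\bigl(iT(n+\vartheta(1/n,\mu))\bigr)$,
\begin{equation}\label{quasi}
\|Uf_n-d_nf_n\|_1\lesssim|n|^{-51},\qquad
\|f_n-e_n\|_1\lesssim|n|^{-1/2},\qquad\|f_n-e_n\|_{-1}\lesssim|n|^{-3/2}.
\end{equation}
\end{claim}

\begin{subproof}
Put $r=51$ and $\eps=1/(in)$. We look for
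$$\psi_n=\frac{e^{(in+\zeta)t}}{2i\sqrt{\pi|n|}}\bigl(e^{inx}A^+-e^{-inx}A^-\bigr),
\qquad A^\pm=1+\sum_{j=1}^r\eps^jA_j^\pm(t,x),\qquad\zeta=\sum_{j=1}^r\eps^j\zeta_j.$$
Here the $A_j^\pm$ are $T$-periodic in $t$, and $A_j^+=A_j^-$ for $x=0$ and $x=\pi$.
Applying the operator in \eqref{strip} replaces $A^\pm$ by
$$2\eps^{-1}(\p_t\mp\p_x+\zeta)A^\pm+\bigl((\p_t+\zeta)^2-\p_x^2+\mu W\bigr)A^\pm.$$
The coefficient of $\eps^{j-1}$ vanishes if
$(\p_t\mp\p_x)A_j^\pm+\zeta_j=g_j^\pm$, where $g_1^\pm=-\mu W/2$ and $g_j^\pm$ is
determined by the terms of lower index. Let $b_j(t)$ be the common value of
$A_j^\pm(t,0)$. After integration along characteristics, the condition at $x=\pi$ reads
$$b_j(t+2\pi)-b_j(t)=\int_0^\pi\bigl(g_j^+(t+2\pi-x,x)+g_j^-(t+x,x)\bigr)\,dx
-2\pi\zeta_j.$$
Choose $\zeta_j$ so that the right side has mean zero. In particular,
$\zeta_1=-\mu\overline W/2$. By {\bf(B1)} the divisors $e^{2\pi il\om}-1$, $l\ne0$, are
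bounded below in modulus by $c|l|^{-C}$. So there is a unique smooth $T$-periodic
solution $b_j$ with mean zero. By induction, $A_j^\pm$ and $\zeta_j$ are polynomials in
$\mu$ with smooth coefficients. The function $\psi_n$ satisfies the boundary conditions,
and it satisfies the equation up to an error $O(|n|^{-r-1/2})$ on $Q$.

Let $f_n$ be the Cauchy data of $\psi_n$ at $t=0$. Its data at $t=T$ are
$e^{(in+\zeta)T}f_n$. The two components of $f_n-e_n$ are $|n|^{-3/2}$ and $|n|^{-1/2}$
times functions of the form $e^{inx}v_++e^{-inx}v_-$, with $\|v_\pm\|_{C^1}\lesssim1$.
This gives the last two bounds in \eqref{quasi}, using one integration by parts for the
$H^{-1}$ norm.

Now fix $\mu$ and let $n\to\infty$. Then $[f_n,f_n]\to1$. The computation behind
\eqref{green} gives $(e^{2T\Re\zeta}-1)[f_n,f_n]=O(n^{-r-1})$. But $\Re\zeta$ is a
polynomial in $1/n$ of degree at most $r$, so it vanishes identically. Thus
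$\zeta=i\vartheta(1/n,\mu)$ with $\vartheta$ as stated. The error in the equation is
therefore $\lesssim|n|^{-r}$ for all $n$ and all $\mu\in[0,\La]$. Duhamel's formula
gives the first bound in \eqref{quasi}.
\end{subproof}

These approximate solutions control the columns of $U$. We use the conserved form to
control the rows as well. Put $D=\diag(d_n)$.

\begin{claim}\label{C5}
There is an operator $S_1$ with $\|S_1-I\|_\alpha\le10\La^{-10}$ for
$\alpha=-1,0,1$, such that $\tU=S_1^{-1}US_1$ satisfies
\begin{equation}\label{decay}
|(\tU-D)_{kn}|\lesssim\max(|k|,|n|)^{-50}.
\end{equation}
\end{claim}

\begin{subproof}
The matrices with finite norm
$$\|X\|_*^2=\sum_{k,n}|X_{kn}|^2\max(|k/n|,|n/k|)$$
form a Banach algebra, because the weight is submultiplicative. Also
$\|X^*\|_*=\|X\|_*\ge\|X\|_\alpha$. Define $Se_n=f_n$ for $|n|>n_0$ and $Se_n=e_n$
otherwise. By \eqref{quasi}, $\|S-I\|_*^2\lesssim1/n_0$. Choose $n_0\lesssim1$ so that
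$\|S-I\|_*\le\La^{-10}<10^{-3}$. The operator $\Theta=S^{-1}US-D$ then satisfies
$\|\Theta e_n\|_0\lesssim|n|^{-51}$ for all $n$.

Order the indices as $1\prec-1\prec2\prec-2\prec\cdots$. Call $X$ lower triangular if
$X_{kn}=0$ for $k\prec n$. Write $S^*JS=J+Z$, so that $\|Z\|_*\le3\La^{-10}$. Let
$\mathcal T$ take the strictly lower triangular part of a matrix plus half of its
diagonal. The map
$$X\mapsto-J\,\mathcal T\bigl(Z+X^*Z+ZX+X^*(J+Z)X\bigr)$$
is a contraction of the ball $\|X\|_*\le2\|Z\|_*$. Its fixed point $X$ is lower
triangular. Since the matrix in parentheses is Hermitian,
$(I+X)^*(J+Z)(I+X)=J$. Put $S_1=S(I+X)$. Then $\|S_1-I\|_*\le10\La^{-10}$ and
$S_1^*JS_1=J$. Consequently $\tU^{-1}=J\tU^*J$.

The matrix $\cL=(I+X)^{-1}D(I+X)$ is lower triangular with diagonal $D$, and its inverse
is lower triangular. We have
$$\tU-\cL=(I+X)^{-1}\Theta(I+X),\qquad
\tU^{-1}-\cL^{-1}=-\tU^{-1}(I+X)^{-1}\Theta D^{-1}(I+X).$$
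The vector $(I+X)e_n$ is supported on indices $k\succeq n$. Hence the $n$-th columns of
both differences have norm $\lesssim|n|^{-50}$. This proves \eqref{decay} for
$k\preceq n$. For $k\succ n$ it gives
$|\tU_{kn}|=|(\tU^{-1})_{nk}|\lesssim|k|^{-50}$.
\end{subproof}

\subsection{Elimination of the high modes: Proof of Part 1 of Theorem \ref{T3}}

Let $\cH^M$ be the span of the $e_k$ with $|k|\le M$, and let $\tU^M$ be the compression
of $\tU$ to $\cH^M$. Let $\tU_{\prec n}$ be the compression to the indices $k\prec n$.

\begin{claim}\label{C6}
There is $C_0\ge10$, depending only on $a$, with the following property. For
$|n|\ge\La^{C_0}$ there is a set $\cB_n\subset[0,\La]$ with $\meas\cB_n\le3|n|^{-6}$
such that
$$\|(\tU_{\prec n}-d_n)^{-1}\|_0\le2|n|^{10}\qquad\text{for }\mu\in[0,\La]\setminus\cB_n.$$
\end{claim}

\begin{subproof}
Put $N=|n|$ and $M=\lfloor N^{1/4}\rfloor$. We enlarge $C_0$ finitely many times in the
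course of the proof. By \eqref{decay},
\begin{equation}\label{model}
\bigl\|\tU-\tU^M\oplus\diag(d_k)_{|k|>M}\bigr\|_0\le\La^CM^{-49}\le\tfrac12N^{-10}.
\end{equation}
It therefore suffices to exclude two sets of parameters.

The first consists of those $\mu$ for which $|d_k-d_n|<N^{-10}$ for some $k\ne n$ with
$M<|k|\le N$. For $|s|\le1/M$ we have $T|\vartheta|\le1$ and
$\p_s\p_\mu\vartheta\ge\overline W/4$. Also $|1/k-1/n|\ge N^{-2}$. So the phase of
$d_k/d_n$ is monotone in $\mu$, with speed at least $cN^{-2}$, and stays in an interval
of length $4$. Each $k$ excludes at most one interval, of length at most
$CN^{-8}\le N^{-7}$. The total measure is at most $2N^{-6}$.

The second set, $\cB'$, consists of those $\mu$ for which some $v\in\cH^M$ with
$\|v\|_0=1$ satisfies $\|(\tU^M-d_n)v\|_0<N^{-10}$. For such $\mu$ put $y=S_1v$, and let
$u$ be the solution with data $y$. By \eqref{model} and Claims~\ref{C1}, \ref{C2},
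and~\ref{C5},
$$\|y\|_0\le2,\quad\|Uy-d_ny\|_0\le2N^{-10},\quad
\|u\|_{H^1(Q)}\lesssim M^{1/2},\quad M^{-1/2}\lesssim\|u\|_{L^2(Q)}.$$
Take $\mu,\mu'\in\cB'$ with $|\mu-\mu'|\ge N^{-9}$. Since $|\p_\mu d_n|\lesssim1/N$,
integration of \eqref{green} over a period gives
$$|\mu-\mu'|\,|\langle Wu,u'\rangle|\lesssim|\mu-\mu'|/N+N^{-10}.$$
Normalize the solutions for the scalar product $\langle W\cdot,\cdot\rangle$. The
normalized solutions have $H^1(Q)$ norms $\lesssim M$ and mutual scalar products
$\lesssim M/N$. By the first bound and a cosine expansion on $Q$, they lie within $1/2$
of a fixed subspace of dimension $d\lesssim M^2$. As $M^3/N\le N^{-1/4}$,
Claim~\ref{C3} applies. Every $N^{-9}$-separated subset of $\cB'$ thus has fewer than
$3d\le N$ points, and $\meas\cB'\le2N^{-8}$.
\end{subproof}

\begin{claim}\label{C7}
After enlarging $C_0$, let $N\ge\La^{C_0}$ be an integer. For all $\mu\in[0,\La]$
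outside a set of measure at most $2N^{-5}$, there is an operator $\Sigma$ such that
\begin{equation}\label{red}
\Sigma^{-1}U\Sigma=A\oplus\diag(z_n)_{|n|>N},\qquad|z_n|=1,\qquad
\|\Sigma-I\|_\alpha\le\La^{-6}\quad(\alpha=-1,0,1),
\end{equation}
where $A$ acts in $\cH^N$.
\end{claim}

\begin{subproof}
Exclude the sets $\cB_n$ with $|n|>N$. In this proof we number the indices by
$j=1,2,\dots$ according to the order $\prec$, and $\|\cdot\|$ means $\|\cdot\|_0$. Let
$B_j$ be the upper left $j\times j$ corner of $\tU$. By Claims~\ref{C5} and~\ref{C6},
\begin{equation}\label{corner}
\|B_j-B_{j-1}\oplus d_j\|\le j^{-14},\qquad\|(B_{j-1}-d_j)^{-1}\|\le j^{10},
\qquad j>2N.
\end{equation}

We first describe one step. Put $B=B_{j-1}\oplus d_j$, and let $V$ be a $j\times j$
matrix with $\eta=j^{10}\|V\|\le1/10$. The subscripts d and o denote the diagonal and
off-diagonal parts for this block structure. For off-diagonal $Y$ and block diagonal
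$V'$, the identity $(B+V)(I+Y)=(I+Y)(B+V')$ is equivalent to
$$V'=(V+VY)_{\rm d},\qquad BY-YB=Y(V+VY)_{\rm d}-(V+VY)_{\rm o}.$$
On off-diagonal matrices, $Y\mapsto BY-YB$ has an inverse of norm at most $j^{10}$.
The contraction principle gives a solution with $\|Y\|\le2\eta$ and
$\|V'\|\le(1+2\eta)\|V\|$.

Now fix $j_1>2N$. Starting from $B_{j_1}$, we split off the indices
$j_1,j_1-1,\dots,2N+1$ in this order. Suppose that the remaining corner is $B_j+V_j$
with $\|V_j\|\le j^{-13}$, which is true for $j=j_1$. By \eqref{corner} the step applies
with $\|V\|\le(1+1/j)j^{-13}$. It produces $Y_j$ with $\|Y_j\|\le4j^{-3}$, and
$$\|V_{j-1}\|\le(1+4j^{-3})(1+1/j)j^{-13}\le(j-1)^{-13}.$$
So the induction continues. Since $Y_j$ is supported in the $j\times j$ corner,
$\|Y_j\|_\alpha\le4j^{-5/2}$. The product
$S^{(j_1)}=(I+Y_{j_1})\cdots(I+Y_{2N+1})$ therefore satisfies
$\|S^{(j_1)}-I\|_\alpha\le1/N$. It conjugates $B_{j_1}$ to the direct sum of a block of
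size $2N$ and a diagonal matrix, both bounded uniformly in $j_1$.

Let $j_1\to\infty$ along a subsequence on which all matrix entries converge. Then
$S^{(j_1)}\to S_2$ weakly, with $\|S_2-I\|_\alpha\le1/N$, while $B_{j_1}^*\to\tU^*$
strongly. Hence the conjugation identity passes to the limit entry by entry:
$\tU S_2=S_2(A\oplus\diag(z_j))$. Put $\Sigma=S_1S_2$. The eigenvector $\Sigma e_n$ is
within $\La^{-6}$ of $e_n$, so $[\Sigma e_n,\Sigma e_n]\ne0$. As $U$ preserves the form,
$|z_n|=1$.
\end{subproof}

Letting $N\to\infty$ for each integer $\La$, we obtain \eqref{red}, with some $N$, for
almost every $\mu$. Let $\cY_\mu^f$ consist of the solutions with data in
$\Sigma\cH^N$. Let $\cY_\mu^b$ be the closed span of the solutions with data
$\Sigma e_n$, $|n|>N$. Since $\Sigma$ is an isomorphism of both $\cH_0$ and $\cH_1$,
Claim~\ref{C1} gives Part~1 of Theorem~\ref{T3}.

\subsection{Uniform stability for large masses: Proof of Part 2 of Theorem
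\ref{T3}}\label{S44}

Fix $K$, let $\La$ be large, and put $N=\lceil\La^{\max(C_0,K)}\rceil$. Constants may now
depend on $K$. The symbol $\Oi$ denotes a quantity bounded by $C_j\La^{-j}$ for every
$j$. We consider those $\mu\in[\La/2,\La]$ for which \eqref{red} holds, and we study the
block $A$.

Let $y\in\Sigma\cH^N$ be an eigenvector of $U$. The solution with data $y$ has the form
$$u=e^{i\theta t}\phi,\qquad\phi=\sum_{l\in\Z}\phi_l(x)e^{il\om t},\qquad
0\le\Re\theta<\om,$$
and $|\Im\theta|\le C$ by Claim~\ref{C1}. Normalize by $\|\phi\|=1$, where $\|\cdot\|$ is
now the norm of $L^2(Q)$. We have $\|y\|_1\le2N\|y\|_{-1}$. So by Claims~\ref{C1}
and~\ref{C2} there is a fixed power $H$ of $\La$ such that
\begin{equation}\label{H}
N\le H,\qquad\|y\|_1\le H,\qquad\|\phi\|_{H^1(Q)}\le H.
\end{equation}
With $D_t=-i\p_t$, the function $\phi$ is a periodic weak solution of
$$P_{\theta,\mu}\phi=0,\qquad P_{\theta,\mu}=-(D_t+\theta)^2-\p_x^2+\mu W.$$
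Put $b=c_1\La^{1/2}$, with $c_1>0$ so small that
\begin{equation}\label{coerc}
\Re\langle P_{\theta,\mu}f,f\rangle\ge c\La\|f\|^2\quad
\text{whenever $f$ contains only harmonics }|l|\le b.
\end{equation}
Let $\Pi^\pm$ be the projection onto the harmonics with $\pm l>b/4$, and put
$\phi^\pm=\Pi^\pm\phi$.

\begin{claim}\label{C8}
We have $\|\phi-\phi^+-\phi^-\|=\Oi$ and $\|P_{\theta,\mu}\phi^\pm\|=\Oi$.
\end{claim}

\begin{subproof}
Let $w(r)$ be the norm of the part of $\phi$ with $|l|\le rb$. For $0<r'<r\le1$ take
$\varphi\in C_c^\infty(-r,r)$ equal to $1$ on $[-r',r']$. Let $\Pi_\varphi$ multiply the
$l$-th harmonic by $\varphi(l/b)$. Then
$P_{\theta,\mu}\Pi_\varphi\phi=\mu(W\Pi_\varphi-\Pi_\varphi W)\phi$. The commutator has
the entries $W_{l-l'}(x)(\varphi(l'/b)-\varphi(l/b))$, and the Fourier coefficients
$W_l$ decrease rapidly, uniformly in $x$. So its norm is $O(1/b)$, and its restriction
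to $|l'|>rb$ has norm $\Oi$. By \eqref{coerc},
$$w(r')\le Cb^{-1}w(r)+\Oi.$$
Applying this along any fixed number of radii between $1/2$ and $1$, we get
$w(1/2)=\Oi$. This proves the first assertion.

Next, $P_{\theta,\mu}\phi^\pm=\mu(W\Pi^\pm-\Pi^\pm W)\phi$. An entry of this commutator
with $|l'|>b/2$ vanishes unless $|l-l'|\ge b/4$. The second assertion follows.
\end{subproof}

Thus $\phi^+$ and $\phi^-$ are approximate Floquet solutions with the same exponent.
When $\mu$ changes, the exponents of such solutions move in opposite directions, so they
should rarely coincide. The next claim makes this precise without following individual
eigenvalues.

\begin{claim}\label{C9}
The set of $\mu$ for which some eigenvector in $\Sigma\cH^N$ satisfies
$\min(\|\phi^+\|,\|\phi^-\|)\ge H^{-6}$ has measure at most $\La^{-K}$.
\end{claim}

\begin{subproof}
For each such $\mu$ choose one such eigenvector. We have
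$$\Im\langle P_{\theta,\mu}\phi^+,\phi^+\rangle
=-2\Im\theta\,\langle(D_t+\Re\theta)\phi^+,\phi^+\rangle,$$
and the last scalar product is at least $H^{-12}$. Hence $\Im\theta=\Oi$. By \eqref{H}
we may replace $\theta$ by its real part and still have
$\|P_{\theta,\mu}\phi^\pm\|=\Oi$.

Cover $[0,\om]$ by $O(H^{137})$ intervals of length $H^{-137}$. Consider the parameters
$\mu$ whose $\theta$ lies in one of them, and fix a point $\theta_0\in[0,\om]$ of that
interval. On $H^1$ functions in the range of $\Pi^\pm$, the forms
$$\mathsf a(f,f')=\langle Wf,f'\rangle,\qquad
\mathsf b_\pm(f,f')=\pm2\langle(D_t+\theta_0)f,f'\rangle$$
are positive definite. Therefore
$$(f\otimes g,f'\otimes g')=\mathsf a(f,f')\,\mathsf b_-(g,g')
+\mathsf b_+(f,f')\,\mathsf a(g,g')$$
defines an inner product on the tensor product of these two spaces. Put
$\Phi=\phi^+\otimes\phi^-$. Then $(\Phi,\Phi)\ge cH^{-24}$.

Expand $\phi^\pm$ in the functions $e^{il\om t}\sin kx$, and keep only the terms with
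$|l|,k\le H^{28}$. By \eqref{H}, $\mathsf b_\pm(\phi^\pm,\phi^\pm)\le CH$. The discarded
parts have squared $\mathsf b_\pm$-norms at most $CH^{2-28}$. Also
$\mathsf a\le C\mathsf b_\pm$. So the truncation changes $\Phi$ by a vector of squared
norm at most $CH^{-25}$. Thus the normalized vectors $\Phi$ lie within $1/2$ of a fixed
subspace of dimension $d\le H^{112}$.

Take two of our parameters with $|\mu-\mu'|\ge\delta:=H^{-250}\La^{-K}$, and put
$\alpha_\pm=\mathsf a(\phi^\pm,\phi'^\pm)$. For real $\theta$ the operator
$P_{\theta,\mu}$ is symmetric. Hence
$$\Oi=\langle(P_{\theta,\mu}-P_{\theta',\mu'})\phi^\pm,\phi'^\pm\rangle
=(\mu-\mu')\alpha_\pm\mp(\theta-\theta')\beta_\pm,$$
where
$$\beta_\pm=\pm\langle(2D_t+\theta+\theta')\phi^\pm,\phi'^\pm\rangle
=\mathsf b_\pm(\phi^\pm,\phi'^\pm)+O(H^{-137})=O(H).$$
Multiply the equation with the upper sign by $\beta_-$, multiply the other one by
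$\beta_+$, and add. The terms containing $\theta-\theta'$ cancel, and we are left with
$$(\mu-\mu')(\alpha_+\beta_-+\beta_+\alpha_-)=\Oi.$$
Since $\delta$ is a fixed power of $\La$, it follows that
$|(\Phi,\Phi')|\le CH^{-137}$. After normalization the bound is
$CH^{-113}\le1/(6d)$. By Claim~\ref{C3}, a $\delta$-separated set of such parameters has
fewer than $3d$ points. Summing over the intervals, we find that the total measure is at
most $CH^{249}\delta\le\La^{-K}$.
\end{subproof}

\begin{claim}\label{C10}
For the remaining $\mu\in[\La/2,\La]$, the operator $U$ has a Riesz basis of
eigenvectors for the norm $\|\cdot\|_{0,\mu}$, with a constant independent of $\mu$ and
$\La$. All eigenvalues lie on the unit circle, and
$\sup_{k\in\Z}\|U^k\|_1\le CH^3$.
\end{claim}

\begin{subproof}
By Claims~\ref{C8} and~\ref{C9}, for each eigenvector $y\in\Sigma\cH^N$ there is a sign
such that
\begin{equation}\label{onesign}
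\|\phi-\phi^\pm\|\le2H^{-6}.
\end{equation}
Conservation of $[y,y]=2\Im\int_0^\pi\p_tu\,\bar u\,dx$ gives
$$[y,y]\int_0^Te^{2t\Im\theta}\,dt=2\langle(D_t+\Re\theta)\phi,\phi\rangle.$$
By \eqref{H} and \eqref{onesign} we get $\pm[y,y]\ge1$, with the same sign. In
particular, no eigenvector in $\Sigma\cH^N$ has $[y,y]=0$. It follows that all
eigenvalues $z$ satisfy $|z|=1$. There are no Jordan blocks either, because
$Uy=zy$ and $Uy'=zy'+y$ imply $[y',y]=[y',y]+\bar z[y,y]$. The form is definite on each
eigenspace, and distinct eigenspaces are orthogonal for it. So $\Sigma\cH^N$ has a basis
of eigenvectors $y_1,\dots,y_{2N}$ with $[y_i,y_j]=\pm\delta_{ij}$.

Each $y_i$ is a multiple, by a factor of modulus at most $1$, of an eigenvector
normalized as in \eqref{H}. On $\Sigma\cH^N$ we have
$U^ky=\sum_i\pm z_i^k[y,y_i]y_i$, where $z_i$ is the eigenvalue of $y_i$. Together with
\eqref{red}, this gives $\|U^k\|_1\le CH^3$.

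Now let $y=\sum c_iy_i$ involve only vectors with $[y_i,y_i]=1$, and let
$\sum|c_i|^2=1$. Then $\sum|c_i|\le(2H)^{1/2}$. Let $u$ be the solution with data $y$.
By \eqref{H}, \eqref{onesign}, and interpolation, each function
$\chi e^{i\theta t}(\phi-\phi^+)$ has norm at most $CH^{-5/2}$ in $H^{1/2}(\R;L^2)$. The
part of $\chi e^{i\theta t}\phi^+$ with time frequencies in $(-\infty,1]$ has norm $\Oi$
in that space, because the Fourier transform of $\chi$ decreases rapidly. Thus the part
of $\chi u$ with frequencies in $(-\infty,1]$ has $H^{1/2}$ norm at most $1$.
Consequently,
$$\|\chi u\|^2_{H^{1/2}(\R;L^2)}\le C+C\iint D_t(\chi u)\,\overline{\chi u}\,dx\,dt
=C+\frac C2\,[y,y]\int\chi^2\,dt.$$
Since $[y,y]=1$, Claim~\ref{C2} gives $\|y\|_{0,\mu}\le C$. The vectors with
$[y_i,y_i]=-1$ are treated in the same way. So
$\|\sum c_iy_i\|^2_{0,\mu}\le C\sum|c_i|^2$ for all coefficients. The reverse inequality
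follows from this one and from
$$\sum|c_i|^2=\Bigl[\sum c_iy_i,\ \sum[y_i,y_i]\,c_iy_i\Bigr].$$

Finally, $\|\Sigma-I\|_{0,\mu}\le(1+\La)^{1/2}\La^{-6}\le1/2$. For the norm
$\|\cdot\|_{0,\mu}$, the span of the $e_n$ with $|n|>N$ is orthogonal to $\cH^N$. On
that span the norm is uniformly equivalent to $\|\cdot\|_0$, because $N^2\ge\mu$. Hence
the $y_i$ and the vectors $\Sigma e_n$, $|n|>N$, form the required basis.
\end{subproof}

Fix a sufficiently large power $\La_0$ of $2$. Let $\cE_K$ be the union of $[0,\La_0]$
and of the subsets of $[\La/2,\La]$ excluded in Claims~\ref{C7} and~\ref{C9}, over
$\La=2\La_0,4\La_0,\dots$. Each of these subsets has measure at most $3\La^{-K}$, which
gives \eqref{tail}. Claims~\ref{C1} and~\ref{C10} complete the proof of
Theorem~\ref{T3}.

\subsection{Exponential growth for every mass: Proof of Theorem \ref{T4}}

We assume {\bf(B2)} and return to the coordinates of \eqref{oneD}. Extend $u$ as an odd
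function of $x$, and put $w=\p_tu+\p_xu$ on $(-a(t),a(t))$. Finite energy data correspond
exactly to functions $w\in L^2$ with integral zero, and $E$ is equivalent to
$\|w\|_{L^2}^2$. Constants may now depend on $\mu$. The problem becomes
\begin{equation}\label{weq}
\p_tw-\p_xw=-\frac\mu2\int_{-x}^xw\,dx',\qquad
(1+a')\,w(t,a(t))=(1-a')\,w(t,-a(t)).
\end{equation}
Let $L^s_0$, $s=1,2$, denote the functions in $L^s$ with integral zero. For $\mu=0$ the
propagator $U_0(t,t')$ of \eqref{weq} transports the form $w\,dx$ along characteristics.
It is isometric in $L^1_0$ and locally bounded in $L^2_0$. It is strongly continuous in
both spaces after rescaling the interval. The right side of \eqref{weq} defines a norm
continuous family $B(t)$ of compact operators from $L^1_0$ to $L^2_0$. So the full
propagator $U(t,t')$ exists in both spaces. Writing $U=U(p,0)$ and $U_0=U_0(p,0)$, we
have
$$U=U_0+\cK,\qquad\cK=\int_0^pU_0(p,t)B(t)U(t,0)\,dt,$$
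and $\cK$ is compact from $L^1_0$ to $L^2_0$. Put $r=\kappa^{-1/2}>1$, so that
$r^{2n}=e^{\gamma pn}$.

The interval $[-a(0),a(0))$ is a fundamental domain for $F$. We identify it with the
smooth circle $\mathbb S=\R/F$ and write $w\,dx$ in a smooth coordinate on $\mathbb S$.
This preserves the $L^1$ norm and replaces the $L^2$ norm by an equivalent one. The next
claim is the known massless estimate; see \cite{DDG,DD}.

\begin{claim}\label{C11}
We have $\|U_0^nw\|_{L^2}\le Cr^n\|w\|_{L^2}$ for $n\ge0$. There is an arc of
$\mathbb S$ such that $\|U_0^nw\|_{L^2}\ge\frac12r^n\|w\|_{L^2}$ for all $w$ supported
in it.
\end{claim}

\begin{subproof}
For $\mu=0$ we have $w(t,x)=f(t+x)$, where the form $f(\xi)\,d\xi$ is $F$-invariant. The
map $G$ commutes with $F$, and so induces a diffeomorphism $g$ of $\mathbb S$. The fixed
points of $g$ are hyperbolic, and their smallest multiplier is $\kappa$. Since
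$\xi+p=F^q(G^{-1}(\xi))$, the operator $U_0$ is the push-forward by $g$. Therefore
$$r^{-2n}\|U_0^nw\|^2_{L^2}=\int_{\mathbb S}|w|^2\,\frac{\kappa^n}{(g^n)'}.$$
By hyperbolicity, the sum over $j\ge0$ of the distances from $g^j(\xi)$ to the set of
fixed points is bounded uniformly in $\xi$. Hence
$\sum_{j<n}(\log\kappa-\log g'(g^j(\xi)))\le C$. On a short arc around a fixed point
with multiplier $\kappa$, this sum is close to zero uniformly in $n$.
\end{subproof}

In $L^1_0$ the operator $U$ is a compact perturbation of an isometry. By the analytic
Fredholm theorem, its spectrum in $|z|>1$ consists of isolated eigenvalues of finite
multiplicity. Let $\Pi$ be the spectral projection for $|z|\ge r$. It has finite rank.
Put $\cX_\mu'=L^2_0\cap\ker\Pi$. If $w\in L^2_0\setminus\cX_\mu'$, the Jordan form of $U$
on the range of $\Pi$ gives
$$\|U^nw\|_{L^2}\ge c\|U^n\Pi w\|_{L^1}\ge c(w)r^n.$$
On $\cX_\mu'$ we have $\|U^nw\|_{L^1}\le Cr_1^n\|w\|_{L^1}$ with some $r_1<r$. The
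identity $U^n-U_0^n=\sum_{j<n}U_0^{n-1-j}\cK U^j$ and Claim~\ref{C11} then yield
\begin{equation}\label{diff}
\|U^nw-U_0^nw\|_{L^2}\le Cr^n\|w\|_{L^1},\qquad w\in\cX_\mu'.
\end{equation}
Thus $U/r$ is power bounded on $\cX_\mu'$. Consequently, the set $\cX_\mu''$ of those
$w\in\cX'_\mu$ with $r^{-n}U^nw\to0$ in $L^2$ is a closed subspace, and
$\inf_nr^{-n}\|U^nw\|_{L^2}>0$ for every other $w\in\cX_\mu'$. Both subspaces are
invariant, since $U(1,0)$ commutes with $U$.

If $w$ is supported in an arc of length $\delta$, then
$\|w\|_{L^1}\le\delta^{1/2}\|w\|_{L^2}$. By \eqref{diff} and Claim~\ref{C11}, there is an
arc that supports no nonzero element of $\cX_\mu''$. The elements of $\cX_\mu'$
supported in this arc form an infinite-dimensional space. So $\cX_\mu''$ has infinite
codimension. The energy changes by a bounded factor over time intervals of length $p$,
and the theorem follows.

\section{The cylindrical cavity: Proof of main result}\label{S5}

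\subsection{Proof of Theorem \ref{T1}: Floquet bases and bounded solutions}

Comparison of $\mathcal D$ with a cube gives $\sigma_j\ge cj^{2/\nu}$. Put $s=R^{-2}$,
so that $\mu_j=m^2+\sigma_js$, and fix $K\ge\nu$. By \eqref{tail},
\begin{equation}\label{BC}
\meas\{s\ge s_0:\ \mu_j\in\cE_K\}\le Cs_0^{-K}\sigma_j^{-K-1}
\qquad\text{if }\sigma_js_0\ge1.
\end{equation}
The right side is summable in $j$. By the Borel--Cantelli lemma, for almost every $s$
only finitely many $\mu_j$ belong to $\cE_K$. After removing another null set, Part~1 of
Theorem~\ref{T3} holds for every $\mu_j$. For $\mu_j\notin\cE_K$ we use the bases given
by Part~2 of that theorem. Put
$$\cY^f=\bigoplus_j\cY^f_{\mu_j},\qquad\cY^b=\bigoplus_j\cY^b_{\mu_j}.$$
The first sum is finite-dimensional. The summands of the second are mutually orthogonal,
and their Riesz constants are bounded. So the union of their bases is a Riesz basis of
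$\cY^b$. This gives the bounds on $\cI$ at integer times, and Claim~\ref{C1} gives them
at all times. Part~1 is proved.

For Part~2 take $K=\nu$, and let $u_j$ be the transverse components of $u\in\cY^b$. By
Theorem~\ref{T3} there is an integer $k$, depending only on $a$ and $\nu$, such that
$$\sum_j\sup_tE(u_j,t)\le C\sum_j(1+\sigma_jR^{-2})^{2k}E(u_j,0)
=C\,E\bigl((1-\Delta_\perp)^ku,0\bigr).$$
This is the energy bound. It also shows that $\sum u_j$ converges in the energy norm,
uniformly in $t$. The same holds for the Floquet expansion of each $u_j$. In the variable
$x/a(t)$, each term of that expansion is $e^{i\theta t}$, with $\theta$ real, times a
continuous periodic function with values in $H^1_0\times L^2$. Uniform limits of finite
sums of such terms are almost periodic.

For Part~3, sum \eqref{BC} over all $j$, with $s_0=\delta^{-2}$ and arbitrary $K\ge\nu$.
Outside a set of $s\ge s_0$ of measure $O(\delta^{2K})$, no $\mu_j$ lies in $\cE_K$, and
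then $\cY^f=\{0\}$. It remains to note that $|dR/ds|\le1$ for $s\ge1$.

\subsection{Proof of Theorem \ref{T2}: Growth and the alternative}

Let $\cX_0$ consist of those $u\in\cX$ with $u_j\in\cX_{\mu_j}''$ for all $j$. This is a
closed subspace of infinite codimension. Since $E(u,t)\ge E(u_j,t)$ for each $j$, Part~1
follows from Theorem~\ref{T4}.

For Part~2 put $F_0=(\mathrm{Id}+a_0)\circ(\mathrm{Id}-a_0)^{-1}$. The wall $L+a_0$ has
the return map $\xi\mapsto F_0(\xi+L)+L$, which is conjugate by a translation to
$F_0+2L$. By Tsujii's theorem, its rotation number is rational or Diophantine for almost
every $L$. Fix a rational number $p/q$. The function $(F_0+s)^q(\xi)$ has derivative at
least $1$ with respect to $s$. So the equation $(F_0+s)^q(\xi)=\xi+p$ defines a smooth
function $s=s(\xi)$. The periodic point $\xi$ has multiplier $1$ exactly when
$s'(\xi)=0$. By Sard's theorem the critical values of $s(\cdot)$ form a null set. Taking
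the union over all $p/q$, we conclude that {\bf(B2)} holds for almost every $L$ with
rational rotation number.

\end{document}
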